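\documentclass[a4paper,11pt]{amsart}

\usepackage{mathpazo}
\usepackage{amssymb}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Triv}{Triv}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\ol}{\overline}

\title[How far from affine are Cayley graph isomorphisms?]{How far from affine are isomorphisms between Cayley graphs of Abelian groups?}
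\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We prove that every isomorphism between Cayley graphs of finitely
  generated Abelian groups is affine modulo an explicit finite subgroup,
  the radical of the generating set. This sharpens L\"oh's rigidity
  theorem, which divides out all torsion, and it is non-trivial for finite
  groups as well. For graphs of valency~$d$, the order of the radical is
  at most~$2^{d-1}$ and has no prime divisor above~$d+1$; both bounds are
  optimal. For nilpotent groups, it suffices to divide out a subgroup whose
  order is bounded in terms of the class and the valency.
\end{abstract}

\maketitle

\section{Introduction}

An isomorphism between Cayley graphs need not respect the group
structures. For Abelian groups, L\"oh~\cite{loeh} showed that it does so
up to torsion. However, the torsion subgroup can be arbitrarily large even
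if the valency is fixed, and in a finite group it is everything.

In this article we replace the torsion subgroup by a subgroup that can be
read off from the generating set (Theorem~\ref{mainthm}), and we derive
optimal bounds for the failure of affinity in terms of the valency alone
(Corollary~\ref{maincor}).

We begin with the definitions needed to state these results.

\begin{defi}[Cayley graph]
  For a subset~$S$ of an Abelian group~$G$, let $\Cay(G,S)$ be the
  unlabelled directed graph on~$G$ with an arc from~$x$ to~$x+s$ for
  all~$x\in G$, $s \in S$. Thus an \emph{isomorphism}
  $\Cay(G,S) \longrightarrow \Cay(G',S')$ is a bijection~$\varphi$ with
  $\varphi(x+S) = \varphi(x)+S'$ for all~$x$. If $S=-S$ and $0\notin S$,
  we recover the usual undirected Cayley graph, of \emph{valency}~$|S|$.
\end{defi}

For a subgroup~$M \leq G$ we denote the image of~$S$ in~$G/M$ by~$S/M$;
this set may contain~$0$. An \emph{affine isomorphism} is a group
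isomorphism followed by a translation.

\begin{defi}[radical]
  Let $S$ be a finite subset of an Abelian group~$G$, and let $C$ be a
  coset of a subgroup of prime order~$p$. We say that $S$ \emph{fills}~$C$
  if
  \[ C \subset S, \qquad\text{or}\qquad p \geq 5 \text{ and } |C\setminus S| = 1.
  \]
  If $S$ fills no such coset, then $S$ is \emph{sparse}. The
  \emph{radical}~$\Rad S$ is the smallest subgroup~$R\leq G$ such that
  $S/R$ is sparse.
\end{defi}

The radical exists and is finite; it is computed by dividing out the
subgroups underlying filled cosets until none are left
(Proposition~\ref{prop:radical}). For example, in~$\Z \times \Z/2$ the set
$\{\pm(1,0),(0,1)\}$ is sparse, whereas $\{\pm(1,0),\pm(1,1)\}$ has
radical~$0 \times \Z/2$.

Isomorphisms between Cayley graphs of finitely generated free Abelian
groups are affine by work of M\"oller and Seifter~\cite{moellerseifter}
and Ryabchenko~\cite{ryabchenko}. L\"oh~\cite[Theorem~1.3]{loeh} proved
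that for all finitely generated Abelian groups and all finite generating
sets, a graph isomorphism induces an affine isomorphism
$G/\tors G \longrightarrow G'/\tors G'$. Morris, Morris and
Verret~\cite{mmv} proved the same statement for finitely generated
nilpotent groups.

Inside the torsion subgroup, the earlier results known to us concern
special situations. Baik, Feng, Sim and Xu~\cite{bfsx} treated finite
Abelian groups in small valency. Li~\cite{li98} showed for finite Abelian
groups that a generating set contains a coset of a non-trivial subgroup if
the vertex stabiliser acts unfaithfully on it. For cyclic groups,
non-affine automorphisms are described by the theory of Schur
rings~\cite{ep}, in terms of wreath products and complete graphs; our two
kinds of filled cosets correspond to these two constructions. Recently,
Alimirzaei and Morris~\cite{am} settled the case of isomorphisms that
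respect the natural edge-colourings. We show that filled cosets are the
only obstruction in general:

\begin{thm}[rigidity modulo the radical]\label{mainthm}
  Let $S$ and $S'$ be finite generating sets of Abelian groups~$G$
  and~$G'$. Then every isomorphism
  $\varphi\colon \Cay(G,S) \longrightarrow \Cay(G',S')$ induces an affine
  isomorphism
  \begin{align*}
    G/\Rad S & \longrightarrow G'/\Rad S'\\
    [x] & \longmapsto [\varphi(x)].
  \end{align*}
  In particular, if $S$ is sparse, then $\varphi$ itself is affine.
\end{thm}

The main work lies in the case of finite groups. There we study the
automorphisms that move every vertex to a neighbour, and we use them to
exclude all possible normal structures of a minimal counterexample. One
step relies on Li's classification of primitive groups with a regular
Abelian subgroup~\cite{li03}, and hence on the classification of finite
simple groups. The passage to infinite groups uses L\"oh's theorem and a
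theorem of Kitchens and Schmidt~\cite{ks}.

For an individual graph the radical can be larger than necessary; for
instance, in an elementary Abelian $2$-group any two elements fill a coset.
Nevertheless, it yields the best possible bounds in terms of the valency.
We write $v_p$ for the $p$-adic valuation.

\begin{cor}[optimal bounds]\label{maincor}
  Let $\varphi$ be an isomorphism between connected undirected Cayley
  graphs of finite valency~$d\geq1$ of Abelian groups~$G$ and~$G'$. Then
  $\varphi$ induces an affine isomorphism $G/R \longrightarrow G'/R'$ for
  subgroups~$R$, $R'$ of the same order~$n$, where
  \[ n \leq 2^{d-1}
     \qquad\text{and}\qquad
     \sum_{p \text{ odd prime}} (p-1)\cdot v_p(n) \leq d.
  \]
  In particular, if $G$ has no element of prime order at most~$d+1$, then
  $\varphi$ is affine. The first bound is optimal for every~$d$. For
  every~$n>1$ coprime to~$6$, equality in the second bound is attained by
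  an isomorphism for which no smaller subgroups suffice.
\end{cor}

A qualitative version persists for nilpotent groups, and strengthens the
theorem of Morris, Morris and Verret:

\begin{thm}[uniform rigidity for nilpotent groups]\label{nilthm}
  For all~$c,d\geq 1$ there is a constant~$C(c,d)$ with the following
  property: If $G$ and~$G'$ are nilpotent of class at most~$c$, then every
  isomorphism between connected undirected Cayley graphs of~$G$ and~$G'$
  of valency~$d$ induces an affine isomorphism $G/N \longrightarrow G'/N'$
  for normal subgroups~$N$, $N'$ of order at most~$C(c,d)$.
\end{thm}

Section~\ref{sec:tools} develops the basic properties of radicals and
shifts. Section~\ref{sec:finite} deals with automorphisms in the finite
case, and Section~\ref{sec:proofthm} completes the proof of
Theorem~\ref{mainthm}. Corollary~\ref{maincor} is proved in
Section~\ref{sec:size}, and Theorem~\ref{nilthm} in
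Section~\ref{sec:nilpotent}.

\section{Radicals and shifts}\label{sec:tools}

In this section, $S$ is a finite generating set of an Abelian group~$G$.

\subsection{The radical}

The following proposition justifies the definition of the radical.

\begin{prop}[properties of the radical]\label{prop:radical}
  \hfil
  \begin{enumerate}
    \item There is a chain $0=R_0<\dots<R_k$ of subgroups such that
      $S/R_i$ fills a coset of~$R_{i+1}/R_i$ for all~$i<k$ and $S/R_k$ is
      sparse. The group~$R_k$ lies in every subgroup~$M$ for which $S/M$
      is sparse. Hence $\Rad S = R_k$ exists and is finite.
    \item If $M \leq \Rad S$, then $\Rad(S/M) = (\Rad S)/M$.
    \item Let $L\leq G$. If $S$ contains a coset of~$L$, or if $|L|\geq5$
      and $S$ contains all but one element of a coset of~$L$, then
      $L \leq \Rad S$.
  \end{enumerate}
\end{prop}
\begin{proof}
  \emph{Ad~1:} As long as $S/R_i$ is not sparse, a filled coset
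  defines~$R_{i+1}$, and $|S/R_{i+1}| < |S/R_i|$. So the process stops. If
  $R_i \leq M$ and $R_{i+1}\not\leq M$, then this coset maps bijectively
  onto a coset filled by~$S/M$. Thus $R_k \leq M$ if $S/M$ is sparse.

  \emph{Ad~2:} This follows from the minimality in the definition.

  \emph{Ad~3:} The group~$L$ is finite. Suppose that its image~$\ol L$
  in~$G/\Rad S$ is non-trivial. In the first case, and also if
  $|\ol L|<|L|$, the set $S/\Rad S$ contains a coset of~$\ol L$, and so is
  not sparse. Otherwise it misses at most one element of a coset
  of~$\ol L\cong L$. If $|L|$ is prime, this coset is filled. If not, it
  contains a coset of a subgroup of prime order that avoids the missing
  element. Either way we have a contradiction.
\end{proof}

\subsection{Shifts}

We regard elements of~$G$ both as vertices and as translations.
Permutations act on the left and are written multiplicatively, with
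$[a,b]=aba^{-1}b^{-1}$; the stabiliser of~$0$ in a permutation group~$A$
is~$A_0$. We repeatedly use two standard facts: $G$ is its own centraliser
in~$\Sym(G)$, and every $G$-invariant partition of~$G$ consists of the
cosets of a subgroup. The latter applies to the orbits of any group
normalised by~$G$.

Let $R:=\Rad S$. We write $\Aff$ for the group of automorphisms
of~$\Cay(G,S)$ that induce an affine isomorphism of~$G/R$, and $\Triv$ for
the normal subgroup of~$\Aff$ of those that induce the identity. An
automorphism that normalises~$G$ is affine on~$G$, with a linear part that
preserves~$S$ and hence~$R$; so it lies in~$\Aff$.

The next term is taken from Larose, Laviolette and Tardif~\cite{llt}.

\begin{defi}[shift]
  An automorphism~$\sigma$ of~$\Cay(G,S)$ is a \emph{shift} if
  $\sigma(x) \in x+S$ for all~$x\in G$.
\end{defi}

Conjugates of shifts under graph automorphisms are shifts, and the shifts
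in~$G$ are the elements of~$S$.

\begin{prop}[shifts and the radical]\label{prop:shift}
  \hfil
  \begin{enumerate}
    \item Every regular Abelian group of automorphisms of~$\Cay(G,S)$ is
      generated by shifts.
    \item Every shift in~$\Aff$ induces a translation of~$G/R$.
    \item Let $X$ be an Abelian group of automorphisms normalised by~$G$,
      and let $\sigma$ be a shift normalising~$X$. Then
      $[X,\sigma] \leq \Triv$.
  \end{enumerate}
\end{prop}
\begin{proof}
  \emph{Ad~1:} Let $H$ be such a group, and let
  $\Sigma := \{\sigma\in H \mid \sigma(0)\in S\}$. For $h\in H$ and
  $x=h(0)$ we have $x+S = h\Sigma(0) = \Sigma(x)$. So $\Sigma$ consists of
  shifts. As the graph is connected, $\Sigma$ generates a transitive
  subgroup, which must be~$H$.

  \emph{Ad~2:} If the shift induces $x\mapsto \alpha(x)+b$, then $S/R$
  contains the coset $b+(\alpha-1)(G/R)$. Since $S/R$ is finite and sparse,
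  $\alpha=1$.

  \emph{Ad~3:} As $X$ is Abelian, $w \mapsto [w,\sigma]$ is an
  endomorphism of~$X$ with image~$[X,\sigma]$. Each
  $[w,\sigma]\sigma = w\sigma w^{-1}$ is a shift, and so
  \begin{equation}\label{eq:orbit}
    [X,\sigma]\cdot\sigma(0) \subset S.
  \end{equation}
  First let $\sigma=s\in S$. Then $G$ normalises~$[X,s]$, so the orbits of
  this group are the cosets of a subgroup~$L$. By~\eqref{eq:orbit},
  $s+L\subset S$, whence $L\leq R$. Therefore $w(x+s)\equiv w(x)+s$
  modulo~$R$ for all~$w\in X$, $x\in G$, $s\in S$. Since $S$ generates~$G$,
  the group~$X$ induces translations on~$G/R$.

  For general~$\sigma$, the image of~\eqref{eq:orbit} in~$S/R$ is thus a
  coset of the group of translations induced by~$[X,\sigma]$. This group
  is trivial because $S/R$ is finite and sparse.
\end{proof}

\section{Automorphisms of finite Cayley graphs}\label{sec:finite}

The core of the article is the following special case of
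Theorem~\ref{mainthm}.

\begin{thm}[the finite case]\label{thm:finite}
  If $S$ generates the finite Abelian group~$G$, then every automorphism
  of~$\Cay(G,S)$ lies in~$\Aff$.
\end{thm}

We set up a minimal counterexample in Section~\ref{subsec:minimal}, show
in Section~\ref{subsec:components} that it has no components, and derive a
contradiction from its Fitting subgroup in Section~\ref{subsec:fitting}.
We use standard facts on components, coprime action and
commutators~\cite{kurzweil}. In particular, a finite group without
components has a Fitting subgroup that contains its own centraliser.

\subsection{A minimal counterexample}\label{subsec:minimal}

\emph{Assume} that Theorem~\ref{thm:finite} fails, and take a
counterexample with $|G|$ minimal. Choose a group~$A$ that is minimal
subject to
\[ G \leq A \leq \Aut\Cay(G,S) \qquad\text{and}\qquad A\not\leq\Aff.
\]
Let $A^+ := A\cap\Aff$, and let $Z \leq G$ be the centre of~$A$. We put
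$\ol G:=G/Z$ and $\ol A:=A/Z$. A subgroup of~$G$ is called
\emph{invariant} if $A$ permutes its cosets.

\begin{prop}[consequences of minimality]\label{prop:min}
  \hfil
  \begin{enumerate}
    \item Every proper subgroup of~$A$ containing~$G$ lies in~$A^+$.
    \item The radical~$R$ contains no non-trivial invariant subgroup. In
      particular, $\Triv$ contains no non-trivial normal subgroup of~$A$,
      and $Z\cap R=0$.
    \item Some conjugate of~$G$ in~$A$ is not contained in~$A^+$. Every
      such conjugate generates~$A$ together with~$G$.
    \item All Abelian normal subgroups of~$A$ lie in~$Z$, and $\ol A$ acts
      faithfully on~$\ol G$.
    \item For $s\in S$, the orbit~$A_0\cdot s\subset S$ meets each coset
      of~$Z$ at most once.
  \end{enumerate}
\end{prop}
\begin{proof}
  \emph{Ad~1:} This is the minimality of~$A$.

  \emph{Ad~2:} If $0\neq L\leq R$ is invariant, then $A$ acts
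  on~$\Cay(G/L,S/L)$, and $\Rad(S/L)=R/L$. The minimality of~$|G|$ then
  gives $A\leq\Aff$. The remaining claims follow because the orbits of a
  normal subgroup are the cosets of an invariant subgroup.

  \emph{Ad~3:} Suppose that the normal closure~$N$ of~$G$ lies in~$A^+$.
  It is generated by shifts, and so induces translations on~$G/R$
  (Proposition~\ref{prop:shift}~(2)). Hence $[N,N]\leq\Triv$, and $N$ is
  Abelian by the second part. Then $G=N$ is normal in~$A$, and
  $A\leq\Aff$, a contradiction. The last claim follows from the first part.

  \emph{Ad~4:} Let $X$ be an Abelian normal subgroup. As $\sigma$ runs
  through the shifts in~$A$, the groups $[X,\sigma]$ generate a normal
  subgroup of~$A$. It lies in~$\Triv$ (Proposition~\ref{prop:shift}~(3))
  and so is trivial. By the third part $A$ is generated by shifts; thus
  $X\leq Z$. The kernel of the action of~$A$ on~$\ol G$ commutes with~$Z$,
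  and so acts on each coset of~$Z$ by translations. It is therefore Abelian
  and equals~$Z$.

  \emph{Ad~5:} If $a\in A_0$, $t\in S$ and $a(t)=t+z$ with $z\in Z$, then
  $a^j(t)=t+jz$ lies in~$S$ for all~$j$. Hence $z\in Z\cap R=0$.
\end{proof}

\subsection{Components}\label{subsec:components}

We need the following part of Li's classification.

\begin{thm}[{Li~\cite[Theorem~1.1]{li03}}]\label{thm:li}
  Let $B$ be a regular Abelian subgroup of a finite primitive permutation
  group with non-Abelian socle. Then the socle is a minimal normal
  subgroup~$T^l$, with $T$ simple, and $B$ normalises each of its $l$
  factors. If $l=1$, then one of the following holds:
  \begin{itemize}
    \item $T$ is the alternating group on $|B|\geq5$ points.
    \item $T=\PSL_n(q)$ acts on the points of a projective space, and
      either $B$ is a Singer subgroup of~$\PGL_n(q)$, or $(n,q)=(2,8)$ and
      $B\cong\Z/9$.
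    \item $(T,B)$ is one of $(\PSL_2(11),\Z/11)$, $(M_{11},\Z/11)$,
      $(M_{12},(\Z/2)^2\times\Z/3)$ and $(M_{23},\Z/23)$.
  \end{itemize}
\end{thm}

In all these cases $T$ is $2$-transitive.

\begin{prop}[self-centralising regular subgroups]\label{prop:selfcent}
  In the case $l=1$ of Theorem~\ref{thm:li}, the group~$B$ is its own
  centraliser in~$\Aut T$.
\end{prop}
\begin{proof}
  The normaliser of~$T$ in the symmetric group embeds into~$\Aut T$, and
  in this normaliser the regular Abelian group~$B$ is self-centralising.
  The embedding is surjective except in the following four cases.

  For the alternating group on $6$~points, $B$ is generated by a
  $6$-cycle, and the additional automorphisms change its cycle type. For
  $\PSL_2(11)$ on $11$~points, a subgroup of order~$11$ is
  self-centralising in $\Aut T=\PGL_2(11)$. For~$M_{12}$, a
  fixed-point-free element of order~$3$ has centraliser
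  $\Sym(4)\times\Z/3$ in~$\Aut T$ and $\mathrm{Alt}(4)\times\Z/3$
  in~$T$~\cite{atlas}, and the normal four-group of~$\Sym(4)$ is
  self-centralising.

  Finally, let $T=\PSL_n(q)$ with $n\geq3$ and $q=p^f$. Then $B$ has order
  $m=(q^n-1)/(q-1)$ and is generated by the class of a matrix with
  eigenvalues~$\omega^{q^i}$, where $\omega$ generates~$\F_{q^n}^\times$.
  An additional automorphism involves the inverse transpose, and changes
  the eigenvalues to~$\omega^{-p^jq^i}$ for some~$j$, up to a factor
  in~$\F_q^\times$. If it centralises~$B$, then $p^e\equiv-1 \bmod m$ for
  some~$e$. As $p^{nf}\equiv1 \bmod m$, we can take $0\leq e\leq nf/2$.
  Then $m\leq q^{n/2}+1$, which is false.
\end{proof}

\begin{prop}[no components]\label{prop:nocomp}
  The group~$A$ has no components.
\end{prop}
\begin{proof}
  \emph{Assume} that $E_1,\dots,E_k$ form a conjugacy class of components,
  and let $E:=E_1\cdots E_k$. By Proposition~\ref{prop:min}~(4), the
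  centre of~$E$ lies in~$Z$. So the image of~$E$ in~$\ol A$ is a minimal
  normal subgroup $\ol E=T_1\times\dots\times T_k$ with simple
  factors~$T_i$. Let $B:=\ol E\cdot0\leq\ol G$. We establish the following
  claims in turn:
  \begin{enumerate}
    \item We have $A=GE$, and $\ol E$ has trivial centraliser in~$\ol A$.
    \item Exactly one of the~$T_i$ acts non-trivially on~$B$.
    \item We have $k=1$ and $\ol G=B$.
    \item The radical contains a non-trivial invariant subgroup.
  \end{enumerate}
  The last claim contradicts Proposition~\ref{prop:min}~(2).

  \emph{Ad~1:} We first note that $[E,G]=E$. Indeed, $[E,G]$ is normal
  in~$E$. If some $g\in G$ moves~$E_i$, then $[x,y]=[x,[y,g]]$ lies
  in~$[E,G]$ for all $x,y\in E_i$. Otherwise, $G$ induces a non-trivial
  group of automorphisms on the quasisimple group~$E_i\not\leq G$, and so
  $[E_i,G]=E_i$.

  If $GE\neq A$, then $E\leq A^+$, and $E=[E,G]$ induces translations
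  on~$G/R$. Being perfect, $E$ then lies in~$\Triv$, which is impossible.
  So $A=GE$. The centraliser of~$\ol E$ is normal in~$\ol A$ and meets
  $[\ol A,\ol A]=\ol E$ trivially. Hence it is central and lies
  in~$\ol G$. Its preimage in~$A$ is an Abelian normal subgroup, and thus
  equals~$Z$.

  \emph{Ad~2:} The stabiliser of the block~$B$ in~$\ol A$ is~$\ol EB$. We
  claim that it acts primitively on~$B$. A block $B_1\neq\{0\}$ through~$0$
  for this action is also a block for~$\ol A$, and hence a subgroup. The
  kernel of the action of~$\ol A$ on~$\ol G/B_1$ contains~$B_1$. By the
  first claim it contains~$\ol E$, and so $B_1=B$.

  The socle of the primitive group induced on~$B$ is the image of~$\ol E$.
  By Theorem~\ref{thm:li}, both $\ol E$ and~$B$ normalise its simple
  factors, so there is only one factor. We may assume that it is~$T_1$.

  \emph{Ad~3:} Suppose that $k>1$. Since $G=\langle S\rangle$ permutes the
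  components transitively, $sE_1s^{-1}=E_j$ for some $s\in S$ and
  $j\neq1$. Then $T_j$ acts trivially on~$B$, and all~$T_i$ with $i\neq j$
  act trivially on~$s+B$. A perfect subgroup of~$A$ that stabilises a coset
  of~$Z$ fixes it pointwise, because it acts on it by translations. So
  $E_j$ fixes~$0$, the other components fix~$s$, and
  \[ s+E\cdot 0 = E\cdot s = E_j\cdot s \subset A_0\cdot s\subset S.
  \]
  Hence the invariant subgroup $E\cdot0\neq0$ lies in~$R$, a
  contradiction. Thus $k=1$ and $\ol A\leq\Aut T$ for $T:=T_1$. The
  group~$TB$ acts faithfully on~$B$, and $\ol G$ centralises~$B$. So
  $\ol G=B$ by Proposition~\ref{prop:selfcent}.

  \emph{Ad~4:} Now $\ol A=TB$ is $2$-transitive on~$\ol G$, and
  $|\ol G|\geq5$. Choose $s\in S\setminus Z$ and let $O:=A_0\cdot s$. It
  suffices to find $z\in Z$ and a subgroup~$L$ with
  \begin{equation}\label{eq:punctured}
    O = z+(L\setminus\{0\}) \qquad\text{and}\qquad |L|\geq5.
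  \end{equation}
  Indeed, then $L\leq R$ by Proposition~\ref{prop:radical}~(3). Moreover,
  $L=\langle O-O\rangle$ is invariant, because its cosets are the classes
  of the equivalence relation generated by lying in a common set~$x+O$.

  By Proposition~\ref{prop:min}~(5), each coset $v\in\ol G\setminus\{0\}$
  contains exactly one element~$\tau(v)$ of~$O$, and these are all the
  elements of~$O$.

  Suppose first that $T=\PSL_2(11)$ and $|B|=11$. Then $E$ is $\PSL_2(11)$
  or~$\SL_2(11)$. The stabiliser in~$E$ of the coset~$Z$ is
  $\mathrm{Alt}(5)$ or~$\SL_2(5)$; it is perfect and so equals~$E_0$.
  Hence $L:=E\cdot0$ has order~$11$, we have $G=Z\oplus L$, and $E_0$ is
  transitive on~$L\setminus\{0\}$. This gives~\eqref{eq:punctured}.

  In the remaining cases we consider, for distinct $a,b,c\in\ol G$,
  \[ h(a,b,c) := \tau(b-a)+\tau(c-b)-\tau(c-a) \in Z.
  \]
  For $x\in a$, the vertex $x+\tau(b-a)$ is the unique element of~$x+O$
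  in~$b$. Since $A$ preserves $\Cay(G,O)$ and commutes with~$Z$, the
  function~$h$ is $\ol A$-invariant. We claim that it is constant. This is
  clear if $\ol A$ is $3$-transitive. Otherwise, by Theorem~\ref{thm:li},
  $T=\PSL_n(q)$ with $n\geq3$ (for $n=2$ the group $TB$
  contains~$\PGL_2(q)$). Then $h$ is constant on non-collinear triples.
  For collinear $a,b,c$ we pick a point~$e$ off their line and use
  \[ h(a,b,c) = h(a,b,e)+h(b,c,e)-h(a,c,e).
  \]

  Let $z$ be the value of~$h$. Put $\lambda(0):=0$ and
  $\lambda(v):=\tau(v)-z$ for $v\neq0$. Then
  $\lambda(u)+\lambda(v)=\lambda(u+v)$ whenever $u$, $v$, $u+v$ are
  non-zero. For $u\neq0$ and $w\notin\{0,-u\}$ we get
  $\lambda(u)+\lambda(w)+\lambda(-u)=\lambda(w)$, so
  $\lambda(-u)=-\lambda(u)$. Thus $\lambda\colon\ol G\longrightarrow G$ is
  an injective homomorphism, and its image satisfies~\eqref{eq:punctured}.
\end{proof}

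\subsection{The Fitting subgroup}\label{subsec:fitting}

By Proposition~\ref{prop:nocomp}, the Fitting subgroup~$F(A)$ contains its
centraliser. As $A$ is not Abelian, Proposition~\ref{prop:min}~(4) shows
that $U:=O_p(A)$ is non-Abelian for some prime~$p$. We write
\[ \ol U:=U/Z(U), \qquad D:=U\cap G, \qquad G=G_p\times G_{p'},
\]
where $G_p$ is the Sylow $p$-subgroup. Note that $Z(U)=Z\cap U\leq D$.

The group~$U$ has class~$2$: if its class were $c\geq3$, then the
$(c-1)$-st term of its lower central series would be Abelian, normal
in~$A$ and not central. Moreover, $\ol U$ is elementary Abelian: if it had
exponent~$p^e$ with $e\geq2$, then the $p^{e-1}$-st powers would generate
such a subgroup, as $[u,v]^{p^{2e-2}}=1$ for all $u,v\in U$.

\begin{prop}[the action of $G$ on~$U$]\label{prop:U}
  \hfil
  \begin{enumerate}
    \item Every Abelian subgroup of~$U$ normalised by~$G$ lies in~$D$.
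    \item The group $G_{p'}$ centralises~$U$.
    \item We have $C_U(D)=D$ and $[U,G]\leq D$.
    \item We have $U\leq A^+$, $D\cap R=0$ and $N_A(D)=A^+$. If
      $aDa^{-1}\neq D$, then $A=\langle G,aGa^{-1}\rangle$ and
      $D\cap aDa^{-1}=Z(U)$.
    \item We have $F(A)=UZ$ and $C_A(U)=Z$.
  \end{enumerate}
\end{prop}
\begin{proof}
  \emph{Ad~1:} We may assume that the subgroup~$X$ in question
  contains~$Z(U)$, so that it is normal in~$UG$. The groups
  $[X,usu^{-1}]$ with $u\in U$, $s\in S$ generate a normal subgroup of~$U$
  that lies in~$\Triv$ (Proposition~\ref{prop:shift}~(3)). It meets~$Z(U)$
  trivially because $Z\cap R=0$, and so it is trivial. Hence $X$
  centralises~$G$.

  \emph{Ad~2:} Suppose that $[\ol U,G_{p'}]$ is non-trivial. Then so is
  its subgroup~$Y/Z(U)$ of $G_p$-fixed points. By coprime action, $G_{p'}$
  has no non-trivial fixed points on~$Y/Z(U)$, and $X:=[Y,G_{p'}]$ maps
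  onto~$Y/Z(U)$. Since $[G_p,Y]\leq Z$, the three subgroups lemma shows
  that $X$ centralises~$G_p$. The orbits of~$U$ are the cosets of a
  subgroup of~$G_p$. Thus $X$ acts on each coset of~$G_p$ by translations,
  and is Abelian. By the first part $X\leq G$, so $G_{p'}$
  centralises~$X$, a contradiction. Hence $G_{p'}$ centralises $\ol U$
  and~$Z(U)$, and therefore~$U$.

  \emph{Ad~3:} The group~$G$ acts on the $p$-group~$C_U(D)/D$ through a
  $p$-group. If this quotient is non-trivial, it has a non-trivial fixed
  point~$uD$, and $\langle u,D\rangle$ contradicts the first part. So
  $C_U(D)=D$. As $[G,D]=1$ and $[D,U]\leq Z$, the three subgroups lemma
  gives $[U,G]\leq C_U(D)=D$.

  \emph{Ad~4:} By the third part $U$ normalises~$G$, so $U\leq A^+$. The
  normal subgroup $U\cap\Triv$ of~$U$ meets~$Z(U)$ trivially, and hence is
  trivial. In particular, $D\cap R=0$. If $u\in U$ induces a translation
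  of~$G/R$, then $[u,G]\leq U\cap\Triv=1$. So $D$ consists precisely of the
  elements of~$U$ that induce translations, and $A^+$ normalises~$D$. The
  group~$D$ is not normal in~$A$, for otherwise $D\leq Z$ and
  $U=C_U(D)=D$. Thus $N_A(D)=A^+$.

  If $aGa^{-1}\leq A^+$, then $aGa^{-1}$ induces translations
  (Proposition~\ref{prop:shift}), and so $aDa^{-1}=D$. Otherwise
  $A=\langle G,aGa^{-1}\rangle$, and $D\cap aDa^{-1}$ is central in~$A$.

  \emph{Ad~5:} By the fourth part, $C_A(U)\leq A^+$. Suppose that $O_q(A)$
  is non-Abelian for a prime~$q\neq p$. Then the previous parts apply to
  it as well. So $C_A(U)\,C_A(O_q(A))$ is a normal subgroup of~$A$ that
  lies in~$A^+$ and contains $G_{p'}G_p=G$. This contradicts
  Proposition~\ref{prop:min}~(3). Hence $F(A)=UZ$, and
  $C_A(U)=C_A(F(A))$ is the centre of~$F(A)$, which is~$Z$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:finite})]
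  Since $A=A_0G$, there is an $a\in A_0$ such that $D^*:=aDa^{-1}$ differs
  from~$D$. Let $G^*:=aGa^{-1}$. In the $\F_p$-vector space~$\ol U$,
  written additively, we consider
  \[ V:=D/Z(U), \qquad V^*:=D^*/Z(U), \qquad W:=V\oplus V^*.
  \]
  By Proposition~\ref{prop:U}, $V\neq0$ and distinct conjugates of~$V$
  intersect trivially. Moreover, $[\ol U,G]\leq V$ and
  $[\ol U,G^*]\leq V^*$. So $A=\langle G,G^*\rangle$ preserves~$W$ and acts
  trivially on~$\ol U/W$. As a subgroup of~$\ol A$, the group~$W$ acts
  on~$\ol G$, and $V$ is the group of translations by~$DZ/Z$. Let
  $Q:=G/DZ$. We proceed in four steps:
  \begin{enumerate}
    \item For $g\in G\setminus DZ$, the endomorphism $g-1$ of~$W$ has
      kernel and image~$V$. The group~$Q$ is an elementary Abelian
      $p$-group with $1<|Q|\leq|V|$.
    \item We have $S\cap DZ\subset Z$. The stabiliser~$W_0$ of
      $0\in\ol G$ satisfies $W=V\oplus W_0$.
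    \item The prime~$p$ is not odd.
    \item The prime~$p$ is not~$2$.
  \end{enumerate}

  \emph{Ad~1 (the action on~$W$):} The group $C_A(W)$ acts trivially
  on~$Z(U)$, $W$ and~$\ol U/W$. So $C_A(W)/Z\leq\Aut U$ is a $p$-group.
  Hence $C_A(W)$ is nilpotent and lies in $F(A)=UZ$. It follows that
  $C_G(W)=DZ$.

  Every $g\in G$ fixes~$V$ pointwise and satisfies $(g-1)W\subset V$. If
  $g$ fixes a non-zero vector of~$V^*$, then $gV^*=V^*$, so
  $(g-1)V^*\subset V\cap V^*=0$ and $g\in DZ$. This proves the claim on
  $g-1$. For $0\neq v\in V^*$, the map $g\mapsto(g-1)v$ therefore induces
  an injective homomorphism $Q\longrightarrow V$. If $Q$ were trivial,
  then $A=\langle G,G^*\rangle$ would lie in $UZ\leq A^+$.

  \emph{Ad~2 (point stabilisers):} Let $s\in S$ and $u\in U$. Then
  $usu^{-1}$ lies in~$G$, and because $u\in A_0G$ it lies in the
  orbit~$A_0\cdot s$. If $s\in DZ\setminus Z$, then $[u,s]$ is a
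  non-trivial element of~$Z$ for some~$u$, contrary to
  Proposition~\ref{prop:min}~(5). So $S\cap DZ\subset Z$. If $s\notin DZ$,
  then by the first step the elements $usu^{-1}$ cover the whole
  coset~$s+V$ of~$\ol G$.

  Thus the non-empty set $(S/Z)\setminus\{0\}$ is invariant under~$V$. It
  is invariant under~$a$, hence under~$V^*$, and so under~$W$. Therefore
  $W$ is not transitive on~$\ol G$. Since $|\ol G|=|V|\cdot|Q|\leq|W|$, we
  obtain $W_0\neq0$. Clearly $V\cap W_0=0$.

  Let $g\in G$ represent a point of the orbit~$W\cdot0$. As $W$ is
  Abelian, the stabiliser~$gW_0$ of this point equals~$W_0$. So
  $(g-1)W_0\subset V\cap W_0=0$, and $g\in DZ$ by the first step. Hence
  $W\cdot0=V\cdot 0$ and $W=V\oplus W_0$.

  \emph{Ad~3 (averaging):} The point stabilisers in~$W$ are the
  spaces~$gW_0$ with $g\in Q$. For non-trivial~$g$ the map
  $g-1\colon W_0\longrightarrow V$ is bijective, so $gW_0$ is a complement
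  of~$W_0$. In particular, these $|Q|$ spaces are distinct. For
  non-trivial~$g$ let $\pi_g\colon W\longrightarrow W_0$ be the projection
  along~$gW_0$, and let $\pi$ be the sum of these $|Q|-1$ projections. The
  group~$A_0$ preserves~$W_0$ and permutes the other point stabilisers, so
  it commutes with~$\pi$.

  Given $v\in V$ and non-trivial~$g$, write $v=gw-w$ with $w\in W_0$. Then
  also $v=w-g^{-1}w$, and so $\pi_g(v)=-w$ and $\pi_{g^{-1}}(v)=w$. If $p$
  is odd, then pairing $g$ with~$g^{-1}$ shows that $\pi$ vanishes on~$V$.
  On~$W_0$ it is multiplication by $|Q|-1=-1$. Thus $V=\ker\pi$ is
  $A_0$-invariant, which contradicts $aV=V^*$.

  \emph{Ad~4 (doubling):} Let $p=2$. Choose $s\in S\setminus DZ$, and let
  $s^*\in G^*$ be the element with $s^*(0)=s$. It is the conjugate
  under~$a$ of the element $a^{-1}(s)$ of $S\setminus Z=S\setminus DZ$. So
  $s^*-1$ has kernel and image~$V^*$ on~$W$. Put $b:=s^{-1}s^*\in A_0$. If
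  $w\in W$ is fixed by~$b$, then $(s-1)w=(s^*-1)w\in V\cap V^*=0$, and so
  $w\in V\cap V^*=0$. Hence $b-1$ is bijective on~$W$ and on~$W/W_0$.
  Identifying $W/W_0$ with the orbit~$W\cdot0$, we see that
  \begin{equation}\label{eq:nofix}
    b \text{ fixes no non-zero point of } DZ/Z\subset\ol G.
  \end{equation}

  We now use a parity argument in the style of Schur and
  Wielandt~\cite{wielandt}. By the second step and
  Proposition~\ref{prop:min}~(5), the set
  \[ O := (A_0\cdot s)\cap(s+DZ) = \{usu^{-1}\mid u\in U\} \subset s+D
  \]
  has $|V|\geq2$ elements. Doubling is injective on~$O$: two elements with
  the same double would form a coset of a subgroup of order~$2$
  in~$D\cap R=0$.

  The cosets of~$DZ$ are the orbits of the normal subgroup~$DD^*Z$ of~$A$.
  The squares of $s$ and~$s^*$ lie in this subgroup. So both $s$ and~$s^*$
  interchange the cosets $DZ$ and~$s+DZ$, and $b$ preserves each of them.
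  Consequently, $b(x+O)=b(x)+O$ for all~$x$ in these two cosets. The number
  of pairs $(t,t')\in O^2$ with $t+t'=y$ is therefore a $b$-invariant
  function of $y\in DZ$. Swapping $t$ and~$t'$ shows that this number is
  odd exactly if $y\in\{2t\mid t\in O\}$. So $b$ preserves this set, which
  lies in~$2s+Z$ because $V$ has exponent~$2$. By~\eqref{eq:nofix},
  $2s\in Z$. But then all conjugates~$usu^{-1}$ have the same double, a
  contradiction.

  Hence there is no counterexample to Theorem~\ref{thm:finite}.
\end{proof}

\section{Proof of rigidity modulo the radical}\label{sec:proofthm}

To reach infinite groups we use the following theorem of Kitchens and
Schmidt~\cite[Corollary~7.4]{ks}: If $P$ is a finite group, not necessarily
Abelian, and $K$ is a closed subgroup of~$P^{\Z^r}$ that is invariant under
translations of the index set, then the elements with finite
$\Z^r$-orbit are dense in~$K$.

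\begin{proof}[Proof (of Theorem~\ref{mainthm})]
  We may assume that $\varphi(0)=0$. Write $G=\Z^r\oplus F$ with $F$
  finite, and put $R:=\Rad S\leq F$ and $R':=\Rad S'$. Let $K$ be the group
  of automorphisms of~$\Cay(G,S)$ that preserve each coset of~$F$. There
  are three steps:
  \begin{enumerate}
    \item The set $S/(R+n\Z^r)$ is sparse for all large~$n$.
    \item We have $K\leq\Aff$.
    \item The map~$\varphi$ induces an isomorphism
      $G/R\longrightarrow G'/R'$.
  \end{enumerate}

  \emph{Ad~1 (finite quotients):} Suppose that this set fills a coset~$C$
  of a subgroup of prime order~$p$. Then $p\leq|S|+1$, and $C$ contains at
  least two elements of the set. If $s,t\in S$ map into~$C$, then the
  $\Z^r$-component of $p(s-t)$ is divisible by~$n$. For large~$n$ it
  therefore vanishes. So all elements of~$S$ mapping into~$C$ lie in a
  single coset of~$F$. As $F/R$ embeds into $G/(R+n\Z^r)$, the coset~$C$
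  lifts to a coset filled by~$S/R$, which is impossible.

  \emph{Ad~2 (periodic approximation):} We view $K$ as a closed subgroup
  of $\Sym(F)^{\Z^r}$, on which conjugation by~$\Z^r$ translates the index
  set. Let $k\in K$ have finite orbit. Then $k$ commutes with $M:=n\Z^r$
  for some~$n$ as in the first step, and so induces an automorphism of the
  finite graph $\Cay(G/M,S/M)$. By the first step and the minimality
  of~$R$, the radical of~$S/M$ is $(R+M)/M$. By Theorem~\ref{thm:finite},
  the elements
  \[ k(x+\rho)-k(x) \qquad\text{and}\qquad k(x+y)-k(x)-k(y)+k(0)
  \]
  lie in~$R+M$ for all $x,y\in G$ and $\rho\in R$. They also lie in~$F$,
  and hence in~$R$. This is a closed condition on~$k$, so by density it
  holds for all elements of the group~$K$. Thus $K\leq\Aff$.

  \emph{Ad~3 (comparing the groups):} The group $H:=\varphi^{-1}G'\varphi$
  is a regular Abelian group of automorphisms of~$\Cay(G,S)$. By L\"oh's
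  theorem, applied to the underlying undirected graphs, $H$ induces
  translations on~$G/F$. So $H\leq GK\leq\Aff$. By
  Proposition~\ref{prop:shift}, $H$ induces translations on~$G/R$. The
  element $y\mapsto\varphi^{-1}(\varphi(x)+\varphi(y))$ of~$H$ sends $0$
  to~$x$, and therefore
  \[ \varphi^{-1}\bigl(\varphi(x)+\varphi(y)\bigr) \equiv x+y \mod R
  \]
  for all $x,y\in G$. In other words, $\varphi^{-1}$ induces an epimorphism
  $G'\longrightarrow G/R$ with kernel~$\varphi(R)$. It maps~$S'$ onto the
  sparse set~$S/R$, so $R'\subset\varphi(R)$. By symmetry,
  $R\subset\varphi^{-1}(R')$. Hence the kernel is~$R'$, as required.
\end{proof}

\begin{problem}
  Can Theorem~\ref{mainthm} be proved without the classification of finite
  simple groups?
\end{problem}

\section{The size of the radical}\label{sec:size}

We now bound the radical by counting the generators that get identified
during its construction.

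\begin{proof}[Proof (of Corollary~\ref{maincor})]
  Let $S=-S$ be the generating set of~$G$, with $|S|=d$. By
  Theorem~\ref{mainthm}, we can take the two radicals for $R$ and~$R'$;
  they have the same order because $\varphi$ is bijective. Choose a chain
  $R_0<\dots<R_k=R$ as in Proposition~\ref{prop:radical}, and let
  $p_i:=|R_{i+1}/R_i|$.

  Passing from~$S/R_i$ to~$S/R_{i+1}$ lowers the cardinality by at least
  $p_i-1$ if $p_i\leq3$, and by at least $p_i-2$ otherwise. In both cases
  this is at least~$\log_2p_i$. As $S/R$ is non-empty, $|R|\leq2^{d-1}$.

  For the second bound, let $\nu_i$ be the number of $x\in S/R_i$ with
  $2x\neq0$. Then $d\geq\nu_0\geq\dots\geq\nu_k\geq0$, and it suffices to
  show that $\nu_i-\nu_{i+1}\geq p-1$ if $p:=p_i$ is odd. Let $C$ be the
  filled coset. If $C\neq-C$, then $C\cup-C$ contains at least $2(p-1)$
  elements counted by~$\nu_i$. They have at most two images, and
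  $2p-4\geq p-1$. If $C=-C$, then $C$ contains a unique element~$c$ with
  $2c=0$. As $S/R_i$ is symmetric and misses at most one element of~$C$, it
  contains the other $p-1$ elements. These are counted by~$\nu_i$, but
  their image is not counted by~$\nu_{i+1}$.

  In particular, all prime divisors of~$|R|$ are at most~$d+1$. So $R=0$ if
  $G$ has no elements of these orders. The optimality statements are
  proved in Examples~\ref{exa:cube} and~\ref{exa:hamming}.
\end{proof}

\begin{exa}[cubes]\label{exa:cube}
  Consider the cube graph on~$\{0,1\}^d$, and let $e_1,\dots,e_d$ be the
  neighbours of~$0$. A partial matching~$M$ of the coordinates defines a
  regular Abelian group~$G_M$ of automorphisms: it is generated by the
  rotations of order~$4$ in the matched pairs of coordinates and the flips
  of the unmatched coordinates. So the cube is a Cayley graph of~$G_M$.
  Take
  \[ M=\bigl\{\{1,2\},\{3,4\},\dots\bigr\}, \qquad
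     M'=\bigl\{\{2,3\},\{4,5\},\dots\bigr\},
  \]
  and let $\varphi$ be the identity of the cube, viewed as a map
  $G_M\longrightarrow G_{M'}$. Suppose that $\varphi$ induces an affine
  isomorphism $G_M/R\longrightarrow G_{M'}/R'$. Then both groups act on the
  cosets of~$R$ by translations.

  Let $\{i,j\}\in M$, and let $\rho\in G_M$ and $\sigma\in G_{M'}$ be the
  elements sending $0$ to~$e_i$. They induce the same translation. So the
  vertices $\rho(e_j)=0$ and $\sigma(e_j)=e_i+e_j$ lie in the same coset.
  Applying~$\rho$ shows that $e_i$ and~$e_j$ lie in the same coset. The
  same holds for $\{i,j\}\in M'$. Hence the symmetric generating set has
  only one image in~$G_M/R$. Thus $|G_M/R|\leq2$ and $|R|\geq2^{d-1}$.
\end{exa}

\begin{exa}[products of complete graphs]\label{exa:hamming}
  Let $n=p_1\cdots p_k$ with primes $p_i\geq5$, not necessarily distinct.
  Let $G:=\Z/p_1\oplus\dots\oplus\Z/p_k$, and let $S$ consist of the
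  non-zero multiples of the standard generators~$e_i$. The valency is
  $d=\sum_i(p_i-1)$. Transposing $1$ and~$2$ in every coordinate gives a
  graph automorphism~$\varphi$ with $\varphi(0)=0$ and
  $\varphi(2e_i)-2\varphi(e_i)=-3e_i$. These elements generate~$G$. So
  $\varphi$ becomes affine only after dividing out the whole group, which
  has order~$n$.
\end{exa}

\section{Uniform rigidity for nilpotent groups}\label{sec:nilpotent}

We combine the theorem of Morris, Morris and Verret with the standard device
of passing to the cover in which only short cycles are kept closed; see for
instance de~la~Salle and Tessera~\cite{dlst}. Groups are now written
multiplicatively.

\begin{proof}[Proof (of Theorem~\ref{nilthm})]
  Let $S$ and~$S'$ be the symmetric generating sets, and let $\varphi$ be
  the isomorphism, normalised by $\varphi(e)=e$. Put
  $\ell:=3\cdot2^c-2$, the length of a left-normed commutator of
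  weight~$c+1$. Define~$\widetilde G$ by the generators~$S$ and, as
  relators, all words of length at most~$\ell$ over the alphabet~$S$ that
  are trivial in~$G$. Then $\widetilde G$ is nilpotent of class at
  most~$c$, and so has a finite normal torsion subgroup. Let $N$ be its
  image in~$G$. For given $c$ and~$d$ there are only finitely many such
  presentations, so $|N|$ is bounded by a constant~$C(c,d)$. Define
  $\widetilde G'$ and~$N'$ in the same way.

  The elements of~$\widetilde G$ are the paths in~$\Cay(G,S)$ starting
  at~$e$, up to insertion and deletion of closed subpaths of length at
  most~$\ell$. This description only involves the graph. Hence $\varphi$
  lifts to an isomorphism
  $\Cay(\widetilde G,S)\longrightarrow\Cay(\widetilde G',S')$ preserving
  the neutral element. By the theorem of Morris, Morris and
  Verret~\cite{mmv}, the lift induces a group isomorphism
  $\widetilde G/\tors\widetilde G\longrightarrow
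  \widetilde G'/\tors\widetilde G'$. Projecting to $G$ and~$G'$, we obtain
  $\varphi(N)=N'$ and $\varphi(xy)\in\varphi(x)\varphi(y)N'$ for all
  $x,y\in G$. So $\varphi$ induces an isomorphism
  $G/N\longrightarrow G'/N'$.
\end{proof}

The dependence on the class cannot be removed:

\begin{exa}[lamplighter groups]
  For an odd prime~$p$, consider the nilpotent group $\Z/p\wr\Z/p$ with a
  lamp generator~$a$ and a generator~$t$ of the top group. Its Cayley graph
  with respect to $\{a^{\pm1},t^{\pm1}\}$ has valency~$4$. Negating the
  lamp at position~$0$ is a graph automorphism. It fixes $e$, $t$
  and~$tat^{-1}$, and it sends $a$ to~$a^{-1}$. If it induces a
  homomorphism to the quotient by~$N'$, then $a^2\in N'$. So $N'$ contains
  the base group, which has order~$p^p$.
\end{exa}

\end{document}
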